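\documentclass[reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\artanh}{artanh}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[An elementary proof of short distance asymptotics]{An elementary proof of the short distance asymptotics for a generalized Ising scaling function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018 T. Bothner and W. Warner \cite{BW} computed the constant factor in the short distance asymptotics of a generalized two-point scaling function of the two-dimensional Ising model, extending a 1991 result of C. Tracy \cite{T}. Their proof integrates the Painlev\'e-III connection formula of B. McCoy, C. Tracy and T. Wu \cite{MTW} with respect to a parameter. We obtain the constant without that formula, from one B\"acklund transformation and the maximum principle. The argument treats all admissible parameters at once, including the critical endpoint.
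\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:1}
The purpose of this note is to solve the tau-function connection problem for the $\nu$-modified radial sinh-Gordon equation by calculus alone.

\subsection{The modified sinh-Gordon equation}
For $\nu>-\frac12$ and $\lambda\pi\in(0,1]$, McCoy, Tracy and Wu \cite{MTW} studied the solution $\psi=\psi(t;\nu,\lambda)$ of
\begin{equation}\label{ode}
	\psi''+\frac{1}{t}\psi'=\frac12\sinh(2\psi)+\frac{2\nu}{t}\sinh\psi
\end{equation}
that is uniquely determined by the boundary condition
\begin{equation}\label{bc}
	\psi(t;\nu,\lambda)\sim2\lambda k_\nu(t),\ \ t\rightarrow+\infty;\qquad k_\nu(t):=\int_1^\infty\frac{\e^{-ty}}{\sqrt{y^2-1}}\left(\frac{y-1}{y+1}\right)^\nu\d y.
\end{equation}
Throughout, $\lambda$ is fixed and
\begin{equation*}
	\sigma:=\frac2\pi\arcsin(\pi\lambda)\in(0,1],\qquad s:=\frac12(1-\sigma),\qquad\kappa:=\frac\sigma4(\sigma-2)=s^2-\frac14.
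\end{equation*}
We say that a solution of \eqref{ode} is {\it of type $(\nu,\sigma)$} if it is defined and positive on $(0,\infty)$ and
\begin{equation}\label{type}
	\psi=\mathcal O(\e^{-t})\ \ \textnormal{as}\ t\rightarrow+\infty;\qquad -t\psi'\rightarrow\sigma\ \ \textnormal{and}\ \ t\e^{\psi}\rightarrow0\ \ \textnormal{as}\ t\downarrow0.
\end{equation}
All we need to know about $\psi(t;\nu,\lambda)$ is the following weak form of the results in \cite{MTW}.

\begin{theo}[McCoy, Tracy, Wu \cite{MTW}, 1977]\label{theo:MTW}
If $s+\nu>0$ or $\nu=0$, then $\psi(\cdot\,;\nu,\lambda)$ is of type $(\nu,\sigma)$.
\end{theo}

The full connection formula of \cite{MTW} is much finer. For $\sigma<1$ and $s+\nu>0$ it states that
\begin{equation}\label{B}
	\e^{-\psi(t;\nu,\lambda)}\sim Bt^\sigma,\ \ t\downarrow0;\qquad B=2^{-3\sigma}\frac{\Gamma^2(s)}{\Gamma^2(1-s)}\frac{\Gamma(1-s+\nu)}{\Gamma(s+\nu)},
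\end{equation}
and logarithmic factors appear at $\sigma=1$. We will not use \eqref{B}.

\subsection{Hamiltonian and tau-function}
With $p:=-t\psi'$, equation \eqref{ode} becomes
\begin{equation}\label{sys}
	p'=-(t\cosh\psi+2\nu)\sinh\psi,
\end{equation}
and the pair $(\psi,p)$ has the Hamiltonian
\begin{equation}\label{H}
	H=\frac{t^2\sinh^2\psi-p^2}{2t}+2\nu(\cosh\psi-1).
\end{equation}
As in \cite{BW}, the generalized tau-function is defined in terms of $\psi=\psi(\cdot\,;\nu,\lambda)$ by
\begin{equation}\label{tau}
	\tau(t;\nu,\lambda):=\exp\left\{\frac14\int_t^\infty\left[\sinh^2\psi-(\psi')^2+\frac{4\nu}{x}\sinh^2\left(\frac\psi2\right)\right]x\,\d x\right\}\cosh\left(\frac{\psi(t)}2\right).
\end{equation}
For $\nu=0$ and $\lambda\pi=1$ it describes the scaling limit of the Ising spin-spin correlation below the critical temperature \cite{WMTB}. We give a new proof of the following theorem, in which $G$ is the Barnes G-function and $\zeta$ the Riemann zeta function.

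\begin{theo}[Bothner, Warner \cite{BW}, 2018]\label{theo:main}
Let $\lambda\pi\in(0,1]$, $\nu>-\frac12$ and $s+\nu>0$. Then $\tau(t;\nu,\lambda)\sim A(\nu,\lambda)t^{\frac\sigma4(\sigma-2)}$ as $t\downarrow0$, where
\begin{align}
	A(\nu,\lambda)=&\,\,\e^{3\zeta'(-1)-(3s^2+\frac16)\ln2}\,\frac{G(1+s+\nu)G(1-s+\nu)}{G^2(1+s)G^2(1-s)}\,\frac{G^2(\frac12)\Gamma(\frac12)}{G^2(\nu+\frac12)\Gamma(\nu+\frac12)}\nonumber\\
	&\times\left(\frac{\Gamma(1-s+\nu)\Gamma(1+s+\nu)}{\Gamma^2(\nu+\frac12)}\right)^{-\frac\nu2}(s+\nu)^{\frac\nu2}.\label{A}
\end{align}
\end{theo}

The existence of $A(\nu,\lambda)$ is part of what we prove. The proof also covers the Ising point $\nu=s=0$, where the second line of \eqref{A} is to be read as $1$.

\subsection{Earlier proofs and related work}
Tracy \cite{T} computed $A(0,\lambda)$ from a series of multiple integrals, and Tracy and Widom \cite{TW} did so with Fredholm determinants and Wiener-Hopf operators. Bothner \cite{B} found a shorter route, based on the action integral idea of Its and Prokhorov \cite{IP}, and this route was extended to $\nu\neq0$ in \cite{BW}. The last two papers take \eqref{B} as input, together with error terms that can be differentiated with respect to the parameters. They integrate $\sigma\,\d\ln B$ for $\sigma<1$ and read off the case $\sigma=1$ from the resulting expression. Their proofs thus rest on the asymptotic analysis behind \eqref{B}.

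The tools used below are known. The B\"acklund transformations of Painlev\'e-III and their action on Hamiltonians are classical, see Gromak \cite{G}, Okamoto \cite{O} and \cite[\S32.7(iii)]{NIST}. Fasondini, Fornberg and Weideman \cite{FFW} applied them to the solutions of \cite{MTW}. Barhoumi, Lisovyy, Miller and Prokhorov \cite{BLMP} showed by Riemann-Hilbert methods that rescaled B\"acklund iterates of generic solutions converge to solutions of Painlev\'e-III($D_8$). That equation is in turn equivalent to \eqref{ode} with $\nu=0$ by a quadratic change of variables, see for instance \cite{GIL}. Recurrences that determine tau-function connection constants up to a periodic factor were used by Iorgov, Lisovyy and Tykhyy \cite{ILT}, and B\"acklund shifts constrain such constants in the recent paper \cite{ILTZ}. The maximum principle was applied to global solutions of related equations by Guest and Lin \cite{GL}. What appears to be new here is the uniform estimate in Proposition \ref{prop:comp}, and the observation that it closes the recurrence and so determines the constant.

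\subsection{Method and outline}
In Section \ref{sec:2} we split $\ln\tau$ into two pieces, each of which changes by an explicit amount under the shift $\nu\mapsto\nu+1$. At $t=0$ these two recurrences are solved by $\Gamma$ and by $G$. In Section \ref{sec:3} we show that the solution with large $\nu$ is, up to an error $\frac1{2\nu}$ on the whole half-line, {\it twice} the solution with $\nu=0$ in a new variable. Shifting from $\nu=0$ to $\nu=\infty$ therefore leads back to the starting point. The unknown constant $c$ then obeys an equation of the form $2c=c+(\textnormal{explicit term})$, and Theorem \ref{theo:main} follows. Nothing is differentiated or integrated with respect to $\lambda$ or $\nu$, and $\sigma=1$ needs no separate treatment.

Appendix \ref{app} shows that the same two tools also prove Theorem \ref{theo:MTW}. A reader who accepts that theorem from \cite{MTW} can skip it.

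\section{Proof of Theorem \ref{theo:main} - exact recurrences}\label{sec:2}
Let $\psi_\nu$ be any solution of type $(\nu,\sigma)$, with momentum $p_\nu$ and Hamiltonian $H_\nu$. By \eqref{sys}, $p_\nu'=\mathcal O(t\e^{-t})$ at infinity. So $p_\nu$ has a limit there, which is zero because $\psi_\nu\rightarrow0$, and hence $p_\nu=\mathcal O(t\e^{-t})$. We can therefore define
\begin{equation*}
	M_\nu(t):=\int_t^\infty(\cosh\psi_\nu-1)\,\d x,\qquad F_\nu(t):=\frac12\psi_\nu(t)+\frac12\int_t^\infty H_\nu\,\d x.
\end{equation*}
For $\psi_\nu=\psi(\cdot\,;\nu,\lambda)$, definition \eqref{tau} reads
\begin{equation}\label{split}
	\tau(t;\nu,\lambda)=\frac12\big(1+\e^{-\psi_\nu(t)}\big)\exp\left[F_\nu(t)-\frac\nu2M_\nu(t)\right].
\end{equation}

\begin{prop}\label{prop:back}
Let $\psi_\nu$ be of type $(\nu,\sigma)$ with $\nu>-\frac12$, and put $r:=(p_\nu-t\sinh\psi_\nu)/(2\nu+1)$. Then $0<r<1$, the function $\psi_{\nu+1}:=\psi_\nu-2\artanh r$ is a solution of type $(\nu+1,\sigma)$, and
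\begin{equation}\label{rec}
	M_\nu-M_{\nu+1}=-\ln(1-r^2),\qquad F_\nu-F_{\nu+1}=\ln(1+r)-M_{\nu+1}.
\end{equation}
\end{prop}

\begin{proof}
Write $m=2\nu+1$, $\psi=\psi_\nu$ and $p=p_\nu$. By \eqref{sys},
\begin{equation}\label{r}
	r'=r\cosh\psi-\sinh\psi.
\end{equation}
Thus $r'<0$ wherever $r\leq0$, and $r'>0$ wherever $r\geq1$. Since $r\rightarrow0$ at infinity, neither case can occur.

Now write $\phi=\psi_{\nu+1}$ and $\tilde p=-t\phi'$. As $r=\tanh\frac12(\psi-\phi)$, the addition theorems give
\begin{equation}\label{add}
	r(\cosh\psi+\cosh\phi)=\sinh\psi-\sinh\phi,\qquad r(\sinh\psi+\sinh\phi)=\cosh\psi-\cosh\phi.
\end{equation}
By the first of these, \eqref{r} is equivalent to
\begin{equation}\label{r2}
	r'=-r\cosh\phi-\sinh\phi.
\end{equation}
Adding \eqref{r} and \eqref{r2} and using the second, we get
\begin{equation}\label{sym}
	\psi'-\phi'=\frac{2r'}{1-r^2}=-(\sinh\psi+\sinh\phi),\qquad\textnormal{so that}\qquad p-t\sinh\psi=mr=\tilde p+t\sinh\phi.
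\end{equation}
Differentiating $\tilde p=mr-t\sinh\phi$ with the help of \eqref{r2} gives $\tilde p'=-(t\cosh\phi+m+1)\sinh\phi$, which is \eqref{sys} for $\nu+1$. Also $t\phi'=t\sinh\phi-mr$ is negative wherever $\phi\leq0$, while $\phi\rightarrow0$ at infinity. Hence $0<\phi<\psi$, and by \eqref{sym} the function $\phi$ inherits \eqref{type} from $\psi$.

It remains to prove \eqref{rec}. By \eqref{add} and \eqref{sym}, the derivative of $\ln(1-r^2)$ is $\cosh\psi-\cosh\phi$, which gives the first identity. Next, substitute $p=mr+t\sinh\psi$ and $\tilde p=mr-t\sinh\phi$ into \eqref{H} and use \eqref{add}:
\begin{align*}
	H_\nu-H_{\nu+1}&=-mr(\sinh\psi+\sinh\phi)+(m-1)(\cosh\psi-1)-(m+1)(\cosh\phi-1)\\
	&=-(\cosh\psi-1)-(\cosh\phi-1).
\end{align*}
So $F_\nu-F_{\nu+1}=\artanh r-\frac12(M_\nu+M_{\nu+1})$, and the second identity follows from the first.
\end{proof}

\section{Proof of Theorem \ref{theo:main} - asymptotic analysis}\label{sec:3}
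Fix a solution $\psi_0$ of type $(0,\sigma)$. We first compare it with the solutions for large $\nu$.

\begin{prop}\label{prop:comp}
Let $\psi_\nu$ be of type $(\nu,\sigma)$ with $\nu>0$. Then for all $t>0$,
\begin{equation}\label{comp}
	0\leq M_\nu(t)\leq\frac1{2\nu},\qquad0\leq2\psi_0\big(\sqrt{8\nu t}\,\big)-\psi_\nu(t)\leq\frac1{2\nu},\qquad\Big|2F_0\big(\sqrt{8\nu t}\,\big)-F_\nu(t)\Big|\leq\frac1\nu.
\end{equation}
\end{prop}

\begin{proof}
Write $\psi=\psi_\nu$, $p=p_\nu$ and $\epsilon=\frac1{2\nu}$. Put $\Psi(t):=2\psi_0(\sqrt{8\nu t})$ and $P:=-t\Psi'=p_0(\sqrt{8\nu t})$. Equation \eqref{sys} for $\psi_0$ turns into
\begin{equation*}
	P'=-2\nu\sinh\Psi.
\end{equation*}
Both $p$ and $P$ decrease from $\sigma\leq1$ to $0$. Since $r>0$ and $-p'\geq2\nu\sinh\psi$, we have
\begin{equation}\label{apriori}
	t\sinh\psi\leq1,\qquad\int_0^\infty\sinh\psi\,\d x\leq\epsilon.
\end{equation}
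This gives the first bound, because $\cosh\psi-1\leq\sinh\psi$.

For the second bound we use the maximum principle in the following form. {\it If $w\in C^2(0,\infty)$ satisfies $tw'\rightarrow0$ as $t\downarrow0$, $\limsup_{t\rightarrow\infty}w\leq0$, and $(tw')'\geq0$ wherever $w>0$, then $w\leq0$.} Indeed, otherwise $w(t_1)>0>w'(t_1)$ at some point $t_1$. As we move to the left from $t_1$, the function $w$ grows and so stays positive. Hence $tw'\leq t_1w'(t_1)<0$ on $(0,t_1]$, a contradiction.

The difference $\delta:=\Psi-\psi$ vanishes at infinity, $t\delta'=p-P\rightarrow0$ as $t\downarrow0$, and
\begin{equation*}
	(t\delta')'=2\nu(\sinh\Psi-\sinh\psi)-t\sinh\psi\cosh\psi.
\end{equation*}
Where $\delta<0$, the right-hand side is negative. Where $\delta>\epsilon$, it is at least $(2\nu\delta-t\sinh\psi)\cosh\psi$, which is positive by \eqref{apriori}. Taking $w=-\delta$ and $w=\delta-\epsilon$ we obtain $0\leq\delta\leq\epsilon$.

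For the third bound, substitute $\sqrt{8\nu x}$ for the integration variable in $F_0$. This gives
\begin{equation*}
	4F_0\big(\sqrt{8\nu t}\,\big)=\Psi(t)+\int_t^\infty\left[2\nu(\cosh\Psi-1)-\frac{P^2}{2x}\right]\d x,
\end{equation*}
and so, with $q:=\frac12(p+P)$,
\begin{equation*}
	4F_0\big(\sqrt{8\nu t}\,\big)-2F_\nu(t)=\delta(t)+\int_t^\infty2\nu(\cosh\Psi-\cosh\psi)\,\d x+\int_t^\infty q\,\delta'\,\d x-\int_t^\infty\frac x2\sinh^2\psi\,\d x.
\end{equation*}
Each of the four terms is at most $\epsilon$ in absolute value. In the first integral the integrand lies between $0$ and $2\nu\delta\sinh\Psi\leq-\epsilon P'$. The second integral equals $\int_t^\infty|q'|\delta\,\d x-q(t)\delta(t)$, a difference of two numbers in $[0,\epsilon]$. The last integral is bounded by means of \eqref{apriori}.
\end{proof}

From now on let $s+\nu>0$ or $\nu=0$, let $\psi_\nu$ be of type $(\nu,\sigma)$, and let $\psi_{\nu+1},\psi_{\nu+2},\ldots$ be its iterates under Proposition \ref{prop:back}. By \eqref{type}, $r\rightarrow\sigma/(2\nu+1)$ as $t\downarrow0$, that is
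\begin{equation}\label{r0}
	1+r\rightarrow\frac{1-s+\nu}{\nu+\frac12},\qquad1-r\rightarrow\frac{s+\nu}{\nu+\frac12}.
\end{equation}
The limits of the recurrences \eqref{rec} are solved by
\begin{equation*}
	\mu(\nu):=\ln\frac{\Gamma(1-s+\nu)\Gamma(s+\nu)}{\Gamma^2(\nu+\frac12)},\qquad g(\nu):=\ln\frac{G(1+s+\nu)G(1-s+\nu)}{G(\nu+\frac32)G(\nu+\frac12)}.
\end{equation*}
Stirling's formula and its analogue for $G$, see \cite[5.11.3, 5.17.5]{NIST}, give $\Gamma(z+a)\Gamma(z-a)\sim\Gamma^2(z)$ and $G(z+a)G(z-a)\sim z^{a^2}G^2(z)$ as $z\rightarrow+\infty$. Therefore
\begin{equation}\label{stirling}
	\mu(\nu)\rightarrow0,\qquad g(\nu)-\kappa\ln\nu\rightarrow0,\qquad\nu\rightarrow+\infty.
\end{equation}

\begin{cor}\label{cor}
As $t\downarrow0$, we have $F_\nu(t)-F_{\nu+1}(t)\rightarrow g(\nu)-g(\nu+1)$. If $s+\nu>0$, then also $M_\nu(t)\rightarrow\mu(\nu)$.
\end{cor}

\begin{proof}
If $s+\nu>0$, then \eqref{rec} and \eqref{r0} give $M_\nu(t)-M_{\nu+n}(t)\rightarrow\mu(\nu)-\mu(\nu+n)$ for every $n\geq1$. The second claim follows on letting $n\rightarrow\infty$, by \eqref{comp} and \eqref{stirling}. It applies to $\nu+1$ in all cases, so
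\begin{equation*}
	F_\nu(t)-F_{\nu+1}(t)\rightarrow\ln\frac{1-s+\nu}{\nu+\frac12}-\mu(\nu+1)=-\ln\frac{\Gamma(1+s+\nu)\Gamma(1-s+\nu)}{\Gamma(\nu+\frac32)\Gamma(\nu+\frac12)}.
\end{equation*}
This equals $g(\nu)-g(\nu+1)$, since $G(z+1)=\Gamma(z)G(z)$.
\end{proof}

We can now determine the behavior of $F_\nu$ itself.

\begin{prop}\label{prop:F}
The function $E_\nu(t):=F_\nu(t)-\kappa\ln\frac t8-g(\nu)+2g(0)$ tends to zero as $t\downarrow0$.
\end{prop}

\begin{proof}
We use three facts.
\begin{enumerate}
	\item[(i)] For $N=\nu+n$ with fixed $n\geq1$, $E_\nu(t)-E_N(t)\rightarrow0$ as $t\downarrow0$. This is Corollary \ref{cor}.
	\item[(ii)] By \eqref{comp} and \eqref{stirling},
	\begin{equation*}
		E_N(t)-2E_0\big(\sqrt{8Nt}\,\big)=F_N(t)-2F_0\big(\sqrt{8Nt}\,\big)+\kappa\ln N-g(N)
	\end{equation*}
	tends to zero as $n\rightarrow\infty$, uniformly in $t>0$.
	\item[(iii)] By \eqref{type}, $tE_0'=\frac14p_0^2-\frac12p_0-\frac14t^2\sinh^2\psi_0-\kappa\rightarrow0$ as $t\downarrow0$. Hence $E_0(t)=o(\ln t)$, and $E_0(ct)-E_0(t)\rightarrow0$ for every $c>0$.
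\end{enumerate}
Replace $t$ by $t^2$ in (ii), and let first $t\downarrow0$ and then $n\rightarrow\infty$. With (i) and (iii) we find
\begin{equation}\label{double}
	E_\nu(t^2)-2E_0(t)\rightarrow0,\qquad t\downarrow0.
\end{equation}
This holds in particular for $\psi_\nu=\psi_0$. So for each $\eta>0$ there is $t_0\in(0,1)$ such that $|E_0(t)|\leq\frac12|E_0(t^2)|+\eta$ on $(0,t_0)$. By iteration,
\begin{equation*}
	|E_0(t)|\leq2^{-j}\big|E_0\big(t^{2^j}\big)\big|+2\eta,\qquad0<t<t_0,\ \ j\geq1.
\end{equation*}
Since $E_0(t)=o(\ln t)$, the first term on the right tends to zero as $j\rightarrow\infty$. Thus $E_0(t)\rightarrow0$, and then $E_\nu(t)\rightarrow0$ by \eqref{double}.
\end{proof}

By Theorem \ref{theo:MTW} we may take $\psi_0=\psi(\cdot\,;0,\lambda)$ and $\psi_\nu=\psi(\cdot\,;\nu,\lambda)$. As $\sigma>0$, we have $\psi_\nu\rightarrow+\infty$ at the origin. So \eqref{split}, Corollary \ref{cor} and Proposition \ref{prop:F} yield
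\begin{equation*}
	\tau(t;\nu,\lambda)\sim\frac12\left(\frac t8\right)^{\kappa}\exp\left[g(\nu)-2g(0)-\frac\nu2\mu(\nu)\right],\qquad t\downarrow0,
\end{equation*}
where the last term in the exponent is absent if $\nu=0$. Here $\e^{-\frac\nu2\mu(\nu)}$ is the second line of \eqref{A}. The remaining constant is the first line, because $G(\nu+\frac32)=\Gamma(\nu+\frac12)G(\nu+\frac12)$ and, by the classical value $G^2(\frac12)\Gamma(\frac12)=2^{\frac1{12}}\e^{3\zeta'(-1)}$,
\begin{equation*}
	\frac12\,8^{-\kappa}\,G^2\Big(\frac12\Big)\Gamma\Big(\frac12\Big)=\e^{3\zeta'(-1)-(3s^2+\frac16)\ln2}.
\end{equation*}
Theorem \ref{theo:main} is proved.\qed

\begin{rem}
The connection formula \eqref{B} comes out as a by-product. Let $\sigma<1$, $s+\nu>0$ and $b(\nu):=\ln\big(\Gamma(1-s+\nu)/\Gamma(s+\nu)\big)$. By \eqref{r0}, \eqref{comp} and \eqref{type}, the functions $\psi_\nu(t)+\sigma\ln\frac t8+b(\nu)-2b(0)$ also have the three limit properties \textnormal{(i)--(iii)}. Hence they tend to zero as $t\downarrow0$, which is \eqref{B}.
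\end{rem}

\appendix
\section{Proof of Theorem \ref{theo:MTW}}\label{app}
Propositions \ref{prop:back} and \ref{prop:comp} and Corollary \ref{cor} concern arbitrary solutions of the stated types, and their proofs did not use Theorem \ref{theo:MTW}. We show that such solutions exist and that they satisfy \eqref{bc}. Together these two statements are Theorem \ref{theo:MTW}.

\begin{prop}
If $s+\nu>0$ or $\nu=0$, there is a solution of type $(\nu,\sigma)$.
\end{prop}

\begin{proof}
Let first $\nu\geq0$. For $n\geq2$, minimize the convex and coercive functional
\begin{equation*}
	\int_{1/n}^n\left[\frac t2(\psi')^2+\frac t2\sinh^2\psi+2\nu\cosh\psi\right]\d t-\sigma\psi\Big(\frac1n\Big)
\end{equation*}
over all $\psi\in H^1(\frac1n,n)$ with $\psi(n)=0$. Passing to $|\psi|$, we may assume that the minimizer is nonnegative. It solves \eqref{sys} with $p(\frac1n)=\sigma$. It is not identically zero, so $p(n)>0$, and $p$ and $\psi$ are decreasing. As $r(n)>0$, equation \eqref{r} forces $r>0$. Thus $t\sinh\psi<p\leq\sigma$. In particular $\psi(1)<1$ and $\psi'<-\psi$, so $\psi\leq\e^{1-t}$ on $[1,n]$.

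Let $0<\alpha<\sigma$. If $t\leq1$ and $p(t)\leq\alpha$, then $p\leq\alpha$ on $[t,1]$ and so $\e^{\psi(t)}\leq\e\,t^{-\alpha}$. Since $t\cosh\psi\leq2$, equation \eqref{sys} then gives $-p'(t)\leq\e(1+\nu)t^{-\alpha}$. As $p(\frac1n)>\alpha$, it follows that
\begin{equation*}
	p(t)\geq\alpha-\frac{\e(1+\nu)}{1-\alpha}\,t^{1-\alpha},\qquad\frac1n\leq t\leq1.
\end{equation*}
These bounds do not depend on $n$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally in $C^1$ to a solution $\psi\geq0$ on $(0,\infty)$ with $\psi=\mathcal O(\e^{-t})$ at infinity and $p\rightarrow\sigma$ at the origin. It is positive, since a nonnegative solution with a zero vanishes identically. Finally, $t\e^\psi$ is nondecreasing because $p\leq1$. If its limit at the origin were positive, then $-p'\geq c/t$ for small $t$ and some $c>0$, and $p$ would be unbounded. So $\psi$ is of type $(\nu,\sigma)$.

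If $\nu<0$, then $\sigma<m=2\nu+1$ and we reverse Proposition \ref{prop:back}. Take $\phi$ of type $(\nu+1,\sigma)$ and put $r:=t(\sinh\phi-\phi')/m>0$. Then \eqref{r2} holds, so $r'<-r$ and $r\leq\frac\sigma m\e^{-t}$. The function $\psi:=\phi+2\artanh r$ satisfies \eqref{add}, hence \eqref{r} and \eqref{sym}, and hence \eqref{sys}. Since $\psi-\phi$ is positive, bounded and $\mathcal O(\e^{-t})$, it follows from \eqref{sym} that $\psi$ is of type $(\nu,\sigma)$.
\end{proof}

\begin{prop}
Every solution $\psi=\psi_\nu$ of type $(\nu,\sigma)$ satisfies \eqref{bc}.
\end{prop}

\begin{proof}
An integration by parts and Watson's lemma give
\begin{equation*}
	(tk_\nu')'=(t+2\nu)k_\nu;\qquad k_\nu(t)\sim\Gamma\Big(\nu+\frac12\Big)(2t)^{-\nu-\frac12}\e^{-t},\ \ t\rightarrow+\infty.
\end{equation*}
Let $t>\max\{0,-2\nu\}$ and $v:=\tanh\frac\psi2$. By \eqref{sys} and $p>t\sinh\psi$,
\begin{equation*}
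	(t\psi')'\geq(t+2\nu)\psi,\qquad(tv')'=\left[t\cosh\psi+2\nu-\frac{p^2}{t(1+\cosh\psi)}\right]v\leq(t+2\nu)v.
\end{equation*}
So the Wronskian $t(\psi'k_\nu-\psi k_\nu')$ is nondecreasing and $t(v'k_\nu-vk_\nu')$ is nonincreasing. Both vanish at infinity. Hence $\psi/k_\nu$ is nonincreasing and $v/k_\nu$ is nondecreasing. Since $\psi\sim2v$ at infinity, there is $\Lambda_\nu\in(0,\infty)$ such that
\begin{equation}\label{sandwich}
	\tanh\frac{\psi_\nu}2\leq\Lambda_\nu k_\nu\leq\frac{\psi_\nu}2,\qquad t>\max\{0,-2\nu\}.
\end{equation}
Thus $\psi_\nu\sim2\Lambda_\nu k_\nu$ at infinity, and integration of \eqref{sys} gives $p_\nu\sim t\psi_\nu$. We have to show that $\Lambda_\nu=\lambda$.

First we prove that $\Lambda_\nu=\Lambda_0$. By \eqref{sym}, $mr\sim2t\psi_{\nu+1}$ at infinity, so $\psi_\nu\sim4t\psi_{\nu+1}/m$. Since also $k_\nu\sim4tk_{\nu+1}/m$, we get $\Lambda_N=\Lambda_\nu$ for all iterates $N=\nu+n$. For fixed $\rho>0$, the substitution $y=Nu$ gives, as $n\rightarrow\infty$,
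\begin{equation*}
	k_N\Big(\frac{\rho^2}{8N}\Big)=\int_{1/N}^\infty\e^{-\frac{\rho^2u}8}\left(\frac{Nu-1}{Nu+1}\right)^{N-\frac12}\frac{\d u}{u+\frac1N}\rightarrow\int_0^\infty\e^{-\frac{\rho^2u}8-\frac2u}\,\frac{\d u}u=2k_0(\rho).
\end{equation*}
The convergence is dominated because $\frac{y-1}{y+1}\leq\e^{-2/y}$. By \eqref{comp}, $\psi_N(\rho^2/8N)\rightarrow2\psi_0(\rho)$. So \eqref{sandwich} for $\psi_N$ becomes $\tanh\psi_0(\rho)\leq2\Lambda_\nu k_0(\rho)\leq\psi_0(\rho)$ in the limit, and $\rho\rightarrow\infty$ yields $\Lambda_\nu=\Lambda_0$.

It now suffices to treat $\nu=\frac12$. In this case \eqref{sys} shows that $z:=p+t\sinh\psi$ satisfies $z'=-z\cosh\psi$. Moreover $z\rightarrow\sigma$ at the origin and $z\sim2t\psi\sim2\Lambda_{1/2}\e^{-t}$ at infinity. By Corollary \ref{cor},
\begin{equation*}
	2\Lambda_{1/2}=\sigma\exp\left[-\int_0^\infty(\cosh\psi-1)\,\d x\right]=\frac{\sigma}{\Gamma(1+\frac\sigma2)\Gamma(1-\frac\sigma2)}=\frac2\pi\sin\frac{\pi\sigma}2=2\lambda.\qedhere
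\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLMP} A. Barhoumi, O. Lisovyy, P. Miller, A. Prokhorov, Painlev\'e-III monodromy maps under the $D_6\to D_8$ confluence and applications to the large-parameter asymptotics of rational solutions, {\it SIGMA} {\bf 20}, 019 (2024).

\bibitem{B} T. Bothner, A short note on the scaling function constant problem in the two-dimensional Ising model, {\it J. Stat. Phys.} {\bf 170}, 672--683 (2018).

\bibitem{BW} T. Bothner, W. Warner, Short distance asymptotics for a generalized two-point scaling function in the two-dimensional Ising model, {\it Math. Phys. Anal. Geom.} {\bf 21}, 37 (2018).

\bibitem{FFW} M. Fasondini, B. Fornberg, J.A.C. Weideman, A computational exploration of the McCoy--Tracy--Wu solutions of the third Painlev\'e equation, {\it Physica D} {\bf 363}, 18--43 (2018).

\bibitem{GIL} O. Gamayun, N. Iorgov, O. Lisovyy, How instanton combinatorics solves Painlev\'e VI, V and III's, arXiv:1302.1832.

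\bibitem{G} V. Gromak, The solutions of Painlev\'e's third equation, {\it Differ. Uravn.} {\bf 9}, 2082--2083 (1973).

\bibitem{GL} M. Guest, C.-S. Lin, Nonlinear PDE aspects of the tt* equations of Cecotti and Vafa, arXiv:1010.1889.

\bibitem{ILTZ} N. Iorgov, O. Lisovyy, N. Tamarin, Yu. Zhuravlov, Painlev\'e II connection problem revisited, arXiv:2610.28227.

\bibitem{ILT} N. Iorgov, O. Lisovyy, Yu. Tykhyy, Painlev\'e VI connection problem and monodromy of $c=1$ conformal blocks, arXiv:1308.4092.

\bibitem{IP} A. Its, A. Prokhorov, Connection problem for the tau-function of the sine-Gordon reduction of Painlev\'e-III equation via the Riemann-Hilbert approach, arXiv:1506.07485.

\bibitem{MTW} B. McCoy, C. Tracy, T. Wu, Painlev\'e functions of the third kind, {\it J. Math. Phys.} {\bf 18}, 1058--1092 (1977).

\bibitem{NIST} NIST Digital Library of Mathematical Functions, \url{https://dlmf.nist.gov}.

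\bibitem{O} K. Okamoto, Studies on the Painlev\'e equations IV. Third Painlev\'e equation $P_{\mathrm{III}}$, {\it Funkcial. Ekvac.} {\bf 30}, 305--332 (1987).

\bibitem{T} C. Tracy, Asymptotics of a $\tau$-function arising in the two-dimensional Ising model, {\it Commun. Math. Phys.} {\bf 142}, 297--311 (1991).

\bibitem{TW} C. Tracy, H. Widom, Asymptotics of a class of solutions to the cylindrical Toda equations, {\it Commun. Math. Phys.} {\bf 190}, 697--721 (1998).

\bibitem{WMTB} T. Wu, B. McCoy, C. Tracy, E. Barouch, Spin-spin correlation functions for the two-dimensional Ising model: exact theory in the scaling region, {\it Phys. Rev. B} {\bf 13}, 316--374 (1976).

\end{thebibliography}

\end{document}
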